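\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\title{A Short Proof of Measure Equivalence Rigidity for Bi-exact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ME}{\mathrm{ME}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{framework}[theorem]{Framework}

\begin{document}

\begin{abstract}
We give short proofs of Sako's measure equivalence rigidity theorems for direct
products of class $\mathcal{S}$ groups, wreath products and amalgamated free
products. All three rest on his criterion for locating a subgroup with
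non-amenable centralizer. We obtain the criterion from Reiter's condition and one
averaging in a Hilbert space, by a relative form of a cocycle argument of
Brothier, Deprez and Vaes. Direct products are then factorized by intersecting
partial embeddings. The proofs use no operator algebras, no boundary actions and
no exactness.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in measurable group theory is to decide which decompositions of a
countable group can be read off from its measure equivalence class. We recall
Gromov's notion together with its one-sided version.

\begin{definition}[\cite{Gromov, Sako}]\label{def:ME}
A \textbf{measurable embedding} of a countable group $G$ into a countable group
$\Gamma$ is a standard measure space $(\Sigma,\nu)$ with a measure preserving
action of $G\times\Gamma$ which has subsets $X,Y$ such that
\[
 \Sigma=\bigsqcup_{\gamma\in\Gamma}\gamma X=\bigsqcup_{g\in G}gY,
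 \qquad 0<\nu(X)<\infty.
\]
If one exists, we write $G\preceq_\ME\Gamma$. Its \textbf{index} is
$\nu(Y)/\nu(X)$. When the index is finite, $\Sigma$ is an \textbf{ME coupling}
and we write $G\sim_\ME\Gamma$.
\end{definition}

Monod and Shalom \cite{MS} showed that products of negatively curved groups
remember their factors up to measure equivalence. Sako \cite{Sako} proved such
rigidity for three kinds of groups, starting from a single principle on bi-exact
groups. His proof of the principle passes to a stable orbit equivalence. It then
uses an amenable boundary action to show that a representation is continuous for
the minimal tensor norm, and ends with a $C^*$-algebraic test for amenability.

The aim of this paper is to prove the principle directly on $\Sigma$, which takes
about a page (Section \ref{sec:location}), and to shorten the way from there to
the rigidity theorems. We take for granted only Reiter's condition, the
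Bass--Serre tree and, for the statements on actions, Furman's correspondence
between couplings and stable orbit equivalences.

\section{Main results}

We state the principle first and its applications afterwards. The theorems are
Sako's, with some hypotheses removed.

\subsection{Measurable Embedding of Subgroups}

\begin{definition}[\cite{Sako}]
Let $\Sigma$ be a measurable embedding of $G$ into $\Gamma$, and let $H\subset G$
and $\Lambda\subset\Gamma$ be subgroups. A \textbf{partial embedding} of $H$ into
$\Lambda$ is a non-null $H\times\Lambda$-invariant subset of $\Sigma$ with a
$\Lambda$-fundamental domain of finite measure. If there is one, we write
$H\preceq_\Sigma\Lambda$.
\end{definition}

Bi-exactness relative to a family $\G$ of subgroups is recalled in Section
\ref{sec:biexact}.

\begin{theorem}[Theorem \ref{thm:location}]\label{thm:main}
Let $\Sigma$ be a measurable embedding of $G$ into a group $\Gamma$ which is
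bi-exact relative to $\G$. Let $H\subset G$ be a subgroup with non-amenable
centralizer $Z_G(H)$. Then every non-null $H\times\Gamma$-invariant subset of
$\Sigma$ contains a partial embedding of $H$ into some $\Lambda\in\G$.
\end{theorem}

This is \cite[Theorem 3]{Sako}, in the stronger form proved in Section 5 of that
paper and without the ergodicity assumption. Ding and Drimbe \cite{DD} obtained
relative solidity theorems of the same kind by means of biexact von Neumann
algebras.

The closest predecessor of our proof is that of the cocycle superrigidity theorem
of Brothier, Deprez and Vaes \cite[Theorem 4.1]{BDV}. It concerns the case
$\G=\{\{1\}\}$, for locally compact groups and under an ergodicity assumption.
The idea of evaluating the bi-exactness map on the cocycle of the commuting group
comes from there. The passage to Reiter functions through a fundamental domain
appears in Ioana and Tucker-Drob \cite[Proposition 2.2(5)]{IT}, and the averaging
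step is already in \cite{Sako}. We observe that these steps combine, for any
family $\G$ and any invariant subset, to replace the whole operator algebraic
argument.

\subsection{Results on Direct Products}
Let $G=\prod_{i=1}^mG_i$ and $\Gamma=\prod_{j=1}^n\Gamma_j$, where each $G_i$ is
non-amenable and each $\Gamma_j$ is in Ozawa's class $\mathcal{S}$. Put
$H_i=\prod_{k\ne i}G_k$ and $\Lambda_j=\prod_{l\ne j}\Gamma_l$.

\begin{theorem}[Subsection \ref{sub:factor}]\label{thm:product}
Suppose that $m\ge n$ and $G\sim_\ME\Gamma$ $($resp.\ $G\preceq_\ME\Gamma)$. Then
$m=n$ and, after a permutation of the $G_i$, we have $G_j\sim_\ME\Gamma_j$
$($resp.\ $G_j\preceq_\ME\Gamma_j)$ for all $j$.
\end{theorem}

In \cite{Sako} the coupling of $G_j$ with $\Gamma_j$ is built on a space of
ergodic components, which requires an analysis of stabilizers, normalizers and
two traces. We find it as a subset of $\Sigma$, namely the intersection of $n-1$
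partial embeddings. Stronger factorization theorems have been proved with von
Neumann algebras in \cite{DD}.

\begin{theorem}[Subsection \ref{sub:OE}]\label{thm:OE}
Suppose that $m\ge n$, that no $G_i$ has a non-trivial finite normal subgroup,
and that each $\Gamma_j$ is ICC. Let $\alpha$ and $\beta$ be stably orbit
equivalent free ergodic probability measure preserving $($p.m.p.$)$ actions of
$G$ and $\Gamma$, with every $\alpha|_{H_i}$ ergodic. Then $m=n$ and, after a
permutation of the $G_i$, there are injective homomorphisms
$\phi_i\colon G_i\to\Gamma_i$ such that $\beta$ is conjugate to the action
induced from $\alpha$ along $\prod_i\phi_i$.
\end{theorem}

We do not revisit the further variants in \cite{Sako}, such as products with an
amenable factor or the superrigidity theorem obtained by the method of \cite{MS}.

\subsection{Results on Wreath Products}
We write $B\wr Q=(\bigoplus_QB)\rtimes Q$.

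\begin{theorem}[Section \ref{sec:wreath}]\label{thm:wreath}
Let each of $P,Q$ be the direct product of a non-amenable group and an infinite
group, and let $A,B$ be amenable.
\begin{enumerate}
\item Every ME coupling of $A\wr P$ with $B\wr Q$ has a $P\times Q$-invariant
subset which is an ME coupling of $P$ with $Q$ of the same index.
\item If free p.m.p.\ actions $\alpha$ of $A\wr P$ and $\beta$ of $B\wr Q$ are
stably orbit equivalent, and $\alpha|_P$, $\beta|_Q$ are ergodic, then
$\alpha|_P$ and $\beta|_Q$ are stably orbit equivalent.
\end{enumerate}
\end{theorem}

Sako assumes that $P$ and $Q$ are exact. Chifan, Popa and Sizemore \cite{CPS}
extended his result using deformation/rigidity theory.

\subsection{Results on Amalgamated Free Products}

\begin{theorem}[Section \ref{sec:wreath}]\label{thm:amalgam}
Let $G=\ast_AG_i$ $(1\le i\le m)$ and $\Gamma=\ast_B\Gamma_j$ $(1\le j\le n)$,
where $A,B$ are amenable and each $G_i$ and each $\Gamma_j$ is a direct product
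of two non-amenable groups.
\begin{enumerate}
\item If $G\sim_\ME\Gamma$, then each $G_i$ is ME to some $\Gamma_j$ and each
$\Gamma_j$ is ME to some $G_i$. For $m=n=2$ the factors can be matched
bijectively.
\item Let $\Sigma$ be an ME coupling on which all $G_i\times\Gamma$ and all
$G\times\Gamma_j$ act ergodically. Then $m=n$ and, after a permutation of the
$G_i$, the space $\Sigma$ contains ME couplings of $G_i$ with $\Gamma_i$ of the
same index as $\Sigma$.
\item Let $\alpha$ and $\beta$ be stably orbit equivalent free p.m.p.\ actions of
$G$ and $\Gamma$, with all $\alpha|_{G_i}$ and $\beta|_{\Gamma_j}$ ergodic. Then
$m=n$ and, after a permutation of the $G_i$, the actions $\alpha|_{G_i}$ and
$\beta|_{\Gamma_i}$ are stably orbit equivalent for all $i$.
\end{enumerate}
\end{theorem}

Here too the factors are exact in \cite{Sako}. We prove Theorems \ref{thm:wreath}
and \ref{thm:amalgam} together, keeping Sako's idea of a largest partial
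embedding. That idea has also been applied by Chifan, Toyosawa and Yang
\cite{CTY}.

\section{Basic Facts on Measurable Embeddings}

Groups are countable, sets and functions are measurable, and null sets are
ignored. The letters $\Sigma,\nu,X,Y$ are as in Definition \ref{def:ME}.

\subsection{Invariant Sets}
A subgroup $\Lambda\subset\Gamma$ has a fundamental domain in $\Sigma$, namely
the union of the sets $\gamma X$ over representatives $\gamma$ of
$\Lambda\backslash\Gamma$. For a $\Lambda$-invariant set $\Omega$, let
$\nu_\Lambda(\Omega)$ be the measure of any $\Lambda$-fundamental domain of
$\Omega$. We define $\nu_H$ for $H\subset G$ in the same way. The group $G$
carries $\Lambda$-fundamental domains to $\Lambda$-fundamental domains. It
therefore preserves $\nu_\Lambda$ and acts unitarily on
$L^2(\Lambda\backslash\Sigma,\nu_\Lambda)$.

A partial embedding $\Omega$ of $H$ into $\Lambda$ is itself a measurable
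embedding of $H$ into $\Lambda$. Its translate $g\gamma\Omega$ is a partial
embedding of $gHg^{-1}$ into $\gamma\Lambda\gamma^{-1}$. Moreover,
\begin{equation}\label{eq:vector}
 H\preceq_\Sigma\Lambda\iff
 L^2(\Lambda\backslash\Sigma)\text{ has a non-zero $H$-fixed vector.}
\end{equation}
Indeed, $1_\Omega$ is such a vector, and a fixed vector $\zeta\neq0$ gives the
partial embedding $\{|\zeta|>r\}$ for small $r>0$.

\subsection{Counting Orbits}
For a $\Lambda$-invariant set $\Omega$, let $N_\Lambda(\Omega)(\omega)$ be the
number of $\Lambda$-orbits in $\Omega\cap\Gamma\omega$. This is the function
valued measure of \cite{Sako}. It is $\Gamma$-invariant, it is $H$-invariant when
$\Omega$ is, and $\nu_\Lambda(\Omega)=\int_XN_\Lambda(\Omega)\,d\nu$.

\begin{lemma}\label{lem:intersection}
Let $\Omega$ and $\Omega'$ be partial embeddings of $H$ into $\Lambda$ and
$\Lambda'$. If $\Omega\cap\Omega'$ is non-null, then
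$H\preceq_\Sigma\Lambda\cap\Lambda'$.
\end{lemma}

\begin{proof}
A $\Lambda$-orbit meets a $\Lambda'$-orbit in at most one
$(\Lambda\cap\Lambda')$-orbit. So $N=N_{\Lambda\cap\Lambda'}(\Omega\cap\Omega')$
is at most $N_\Lambda(\Omega)N_{\Lambda'}(\Omega')$, which is finite almost
everywhere. For large $C$, the set $\Omega\cap\Omega'\cap\{N\le C\}$ is the
required partial embedding.
\end{proof}

\subsection{Stable Orbit Equivalence}\label{sub:SOE}
We use the following result of Furman \cite[Section 3]{Furman}. Two free ergodic
p.m.p.\ actions $\alpha$ of $G$ and $\beta$ of $\Gamma$ are stably orbit
equivalent if and only if there is an ME coupling $\Sigma$ for which
$G\curvearrowright\Gamma\backslash\Sigma$ is isomorphic to $\alpha$ and
$\Gamma\curvearrowright G\backslash\Sigma$ is isomorphic to $\beta$, after the
measures are normalized.

Let $\alpha$ act on $W$ and let $\phi\colon G\to\Gamma$ be an injective
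homomorphism. The \textbf{induced action} is the action of $\Gamma$, by left
translation, on the quotient of $\Gamma\times W$ by the $G$-action
$g(\gamma,w)=(\gamma\phi(g)^{-1},\alpha_g(w))$.

\section{Bi-exactness}\label{sec:biexact}

Let $\G$ be a family of subgroups of $\Gamma$. A subset of $\Gamma$ is
\textbf{small} if it is covered by finitely many sets $s\Lambda t$ with
$s,t\in\Gamma$ and $\Lambda\in\G$. For $\G=\emptyset$, only the empty set is
small. We give $\Prob(\Gamma)$ the $\ell_1$-norm and the action
$(sp)(\gamma)=p(s^{-1}\gamma)$.

\begin{definition}[{\cite[Chapter 15]{BO}}]
The group $\Gamma$ is \textbf{bi-exact relative to} $\G$ if there is a map
$\mu\colon\Gamma\to\Prob(\Gamma)$ such that, for all $s,t\in\Gamma$ and
$\epsilon>0$, the inequality
\begin{equation}\label{eq:biexact}
 \|\mu(szt)-s\mu(z)\|<\epsilon
\end{equation}
holds for all $z$ outside a small set.
\end{definition}

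In \cite{BO} the group is also required to be exact, which we never use. Groups
in the class $\mathcal{S}$ of \cite{Ozawa} are bi-exact relative to $\{\{1\}\}$.
Our argument allows $\mu$ to be chosen last, so the following consequence of
bi-exactness is enough.

\begin{definition}
The group $\Gamma$ satisfies \textbf{condition (B) relative to} $\G$ if, for
every finite $E\subset\Gamma$ and $\epsilon>0$, there is a small set $S$ with the
following property. For each finite $T\subset\Gamma\setminus S$, some map
$\mu\colon\Gamma\to\Prob(\Gamma)$ satisfies \eqref{eq:biexact} for all $s,t\in E$
and $z\in T$.
\end{definition}

Recall Reiter's condition: $\Gamma$ is amenable if and only if, for every finite
$E\subset\Gamma$ and $\epsilon>0$, some $p\in\Prob(\Gamma)$ has
$\|sp-p\|<\epsilon$ for all $s\in E$.

\begin{lemma}\label{lem:examples}
An amenable group satisfies $(B)$ relative to the empty family. A product
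$\prod_{j=1}^n\Gamma_j$ of class $\mathcal{S}$ groups, $n\ge0$, is bi-exact
relative to $\{\Lambda_j\mid 1\le j\le n\}$, where
$\Lambda_j=\prod_{l\neq j}\Gamma_l$.
\end{lemma}

\begin{proof}
For the first assertion take $\mu$ constant, equal to a Reiter function. For the
second take $\mu(z)=\bigotimes_j\mu_j(z_j)$, where $\mu_j$ is the map for
$\Gamma_j$. The left side of \eqref{eq:biexact} is at most the sum of the
corresponding norms for the $\mu_j$. The set of $z$ whose $j$-th coordinate lies
in a given finite set is small.
\end{proof}

\section{Location of Subgroups}\label{sec:location}

In this section we prove Theorem \ref{thm:main}. We first show that an element
commuting with a non-amenable subgroup cannot move all of $X$ far away.

\begin{proposition}\label{prop:close}
Let $\Sigma$ be a measurable embedding of $G$ into a group $\Gamma$ satisfying
$(B)$ relative to $\G$, and let $Z\subset G$ be a non-amenable subgroup. There
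are a small set $S$ and $\epsilon>0$ such that $\nu(hX\cap SX)\ge\epsilon$ for
every $h\in G$ commuting with $Z$.
\end{proposition}

\begin{proof}
Normalize $\nu(X)=1$. Define $\pi\colon\Sigma\to\Gamma$ by
$\omega\in\pi(\omega)X$, and put
\[
 c_g(\omega)=\pi(\omega)^{-1}\pi(g\omega),\qquad g\in G.
\]
Each $c_g$ is $\Gamma$-invariant, so it is a random variable for the
$G$-invariant probability measure $\nu_\Gamma$. Note that
$\nu_\Gamma\{c_h\in S\}=\nu(hX\cap SX)$.

Since $Z$ is not amenable, there are a finite $F\subset Z$ and $\epsilon>0$ such
that no $p\in\Prob(Z)$ satisfies $\|gp-p\|\le7\epsilon$ for all $g\in F$. Choose
a finite symmetric $E\subset\Gamma$ with $\nu_\Gamma\{c_g\notin E\}<\epsilon$ for
all $g\in F$. Let $S$ be given by (B).

Suppose that $h$ commutes with $Z$ and that $\nu_\Gamma\{c_h\in S\}<\epsilon$.
Take a finite $T\subset\Gamma\setminus S$ with
$\nu_\Gamma\{c_h\notin T\}<\epsilon$, and take $\mu$ for this $T$. The function
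\[
 f(\omega)=\mu(c_h(\omega))\bigl(\pi(\omega)^{-1}\bigr)
\]
has sum $1$ on every $\Gamma$-orbit, so it is a probability density on $\Sigma$.

Fix $g\in F$. For $x\in X$ put $s=c_g(x)$, $z=c_h(x)$ and $t=c_g(hx)$. Then
$\pi(gx)=s$ and $\pi(hgx)=\pi(ghx)=zt$, whence $c_h(gx)=s^{-1}zt$. Therefore
\[
 \sum_{\gamma\in\Gamma}\bigl|f(g\gamma^{-1}x)-f(\gamma^{-1}x)\bigr|
 =\sum_{\gamma\in\Gamma}\bigl|\mu(s^{-1}zt)(s^{-1}\gamma)-\mu(z)(\gamma)\bigr|
 =\|\mu(s^{-1}zt)-s^{-1}\mu(z)\|.
\]
This is always at most $2$, and it is less than $\epsilon$ if $s\in E$, $t\in E$
and $z\in T$. Each of these three conditions fails with probability less than
$\epsilon$; for $t$ we use that $h$ preserves $\nu_\Gamma$. Integration over $X$
gives $\|f\circ g-f\|_1\le7\epsilon$.

Let $D$ be a $Z$-fundamental domain of $\Sigma$, and define $p\in\Prob(Z)$ by
$p(a)=\int_{aD}f\,d\nu$. Then $p(ga)-p(a)=\int_{aD}(f\circ g-f)\,d\nu$. Hence
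$\|gp-p\|\le7\epsilon$ for all $g\in F$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:location}
Let $\Sigma$ be a measurable embedding of $G$ into a group $\Gamma$ satisfying
$(B)$ relative to $\G$. If $H\subset G$ has non-amenable centralizer $Z$, then
every non-null $H\times\Gamma$-invariant set $\Sigma_H$ contains a partial
embedding of $H$ into some $\Lambda\in\G$.
\end{theorem}

\begin{proof}
The set $Z\Sigma_H$ is a measurable embedding of $HZ$ into $\Gamma$. If it
contains a partial embedding $\Omega$ of $H$ into $\Lambda$, then
$g\Omega\cap\Sigma_H$ is another one for some $g\in Z$. We may thus replace
$(G,\Sigma)$ by $(HZ,Z\Sigma_H)$ and look for a partial embedding anywhere in
$\Sigma$.

Take $S$ and $\epsilon$ from Proposition \ref{prop:close}, and write
$S\subset\bigcup_{k=1}^rs_k\Lambda_kt_k$ with $\Lambda_k\in\G$. In
$\bigoplus_kL^2(\Lambda_k\backslash\Sigma)$ consider the vectors
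\[
 \xi=\bigl(1_{\Lambda_ks_k^{-1}X}\bigr)_k,\qquad
 \eta=\bigl(1_{\Lambda_kt_kX}\bigr)_k.
\]
The set $hs_k^{-1}X$ is a $\Lambda_k$-fundamental domain of
$h\Lambda_ks_k^{-1}X$. So for all $h\in H$,
\[
 \langle h\xi,\eta\rangle=\sum_k\nu(hs_k^{-1}X\cap\Lambda_kt_kX)
 =\sum_k\nu(hX\cap s_k\Lambda_kt_kX)\ge\epsilon.
\]
The vector $\zeta$ of least norm in the closed convex hull of $H\xi$ is fixed by
$H$ and satisfies $\langle\zeta,\eta\rangle\ge\epsilon$. One of its coordinates
is non-zero, and \eqref{eq:vector} completes the proof.
\end{proof}

We record a well-known fact for later use.

\begin{corollary}\label{cor:hereditary}
If $H\preceq_\ME\Lambda$ and $\Lambda$ is finite $($resp.\ amenable$)$, then so
is $H$.
\end{corollary}

\begin{proof}
If $\Lambda$ is finite, the embedding has finite measure and contains $|H|$
disjoint sets of equal positive measure. If $\Lambda$ is amenable, apply Theorem
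\ref{thm:location} with the empty family to the trivial subgroup of $H$.
\end{proof}

\section{Factorization of Product Groups}

We keep the notation $G_i,H_i,\Gamma_j,\Lambda_j$ of Theorem \ref{thm:product}.

\subsection{Factorization up to ME}\label{sub:factor}

\begin{lemma}\label{lem:matching}
If $\Sigma$ is a measurable embedding of $G$ into $\Gamma$, then $m\le n$. If
$m=n$, then after a permutation of the $G_i$ there are partial embeddings
$\Omega_i$ of $H_i$ into $\Lambda_i$ with non-null intersection.
\end{lemma}

\begin{proof}
The centralizer of $H_i$ contains $G_i$, so Theorem \ref{thm:location} applies to
$H_i$ by Lemma \ref{lem:examples}. If $m\ge1$, it gives $H_m\preceq_\ME\Lambda_j$
for some $j$. Thus $n\ge1$, and induction on $n$ gives $m-1\le n-1$.

Let $m=n$. We choose partial embeddings $\Omega_i$ of $H_i$ into groups
$\Lambda_{j(i)}$ one at a time, keeping their intersection non-null. Let $W$ be
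the intersection of those already chosen, with $W=\Sigma$ at the start. Theorem
\ref{thm:location} gives a partial embedding of $H_i$ inside $(G\times\Gamma)W$.
Some $G\times\Gamma$-translate of it meets $W$ in a non-null set. Since $H_i$ and
the $\Lambda_j$ are normal, this translate can serve as $\Omega_i$.

It remains to see that $i\mapsto j(i)$ is injective. Suppose that $j(i)=j(k)=j$
with $i\ne k$. Let $P$ be the projection of $L^2(\Lambda_j\backslash\Sigma)$ onto
the $H_k$-fixed vectors. It commutes with $G$, because $H_k$ is normal. Hence
$P1_{\Omega_i}$ is fixed by $H_iH_k=G$, and
\[
 \langle P1_{\Omega_i},1_{\Omega_k}\rangle
 =\nu_{\Lambda_j}(\Omega_i\cap\Omega_k)>0.
\]
By \eqref{eq:vector} we get $G\preceq_\ME\Lambda_j$, which contradicts the first
assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Lemma \ref{lem:matching} gives $m=n$ and sets $\Omega_i$ with
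$W=\bigcap_i\Omega_i$ non-null. Put
\[
 a_i(\omega)=\#\{\gamma\in\Gamma_i\mid\gamma\omega\in\Omega_i\},\qquad
 b_i(\omega)=\#\{g\in G_i\mid g\omega\in\Omega_i\}.
\]
The function $a_i=N_{\Lambda_i}(\Omega_i)$ is $H_i\times\Gamma$-invariant and
finite almost everywhere. The function $b_i$ is $G\times\Lambda_i$-invariant.
Replacing $\Omega_i$ by $\Omega_i\cap\{a_i\le C\}$ for large $C$, we may assume
that every $a_i$ is bounded, with $W$ still non-null.

For $\gamma\in\Gamma$, whether $\gamma\omega\in\Omega_i$ depends only on the
$i$-th coordinate of $\gamma$. The same is true for $G$. Counting the points of
$W$ in each orbit gives
\[
 \int_Y\prod_ib_i\,d\nu=\nu(W)=\int_X\prod_ia_i\,d\nu<\infty.
\]
So the $G$-invariant function $\prod_ib_i$ is finite almost everywhere. On $W$
all its factors are at least $1$, and so all are finite. Replacing $\Omega_i$ by
$\Omega_i\cap\{b_i\le C'\}$ for large $C'$, we may assume that every $b_i$ is
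bounded as well, with $W$ still non-null.

Now let $\Theta_j=\bigcap_{i\ne j}\Omega_i$. This set contains $W$ and is
$G_j\times\Gamma_j$-invariant. The sets $\Lambda_jX$ and $H_jY$ are fundamental
domains for $\Gamma_j$ and $G_j$, so the same count gives
\[
 \nu_{\Gamma_j}(\Theta_j)=\int_X\prod_{i\ne j}a_i\,d\nu,\qquad
 \nu_{G_j}(\Theta_j)=\int_Y\prod_{i\ne j}b_i\,d\nu.
\]
The first integral is finite, and the second is finite if $\nu(Y)<\infty$. Thus
$\Theta_j$ is a measurable embedding of $G_j$ into $\Gamma_j$, and it is an ME
coupling if $\Sigma$ is.
\end{proof}

\subsection{OE Strong Rigidity}\label{sub:OE}

\begin{proof}[Proof of Theorem \ref{thm:OE}]
Let $\Sigma$ be the coupling from Subsection \ref{sub:SOE}. By Lemma
\ref{lem:matching} we have $m=n$, and we may assume that
$H_i\preceq_\Sigma\Lambda_i$. Since $\alpha|_{H_i}$ is ergodic,
$N_{\Lambda_i}(\Omega)$ is constant for every $H_i\times\Lambda_i$-invariant set
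$\Omega$. Choose a partial embedding $\Omega_i$ for which this constant is least,
say $k_i$. Then $\Omega_i$ is minimal among the non-null
$H_i\times\Lambda_i$-invariant sets, so any two of its
$G_i\times\Gamma_i$-translates are equal or disjoint. The $\Gamma_i$-translates
already cover $\Sigma$, since $k_i\ge1$. The stabilizer $F$ of $\Omega_i$ in
$\Gamma_i$ has order $k_i$.

Let $M$ be the normalizer of $F$ in $\Gamma_i$. The set $M\Omega_i$ is the union
of the translates whose stabilizer in $\Gamma_i$ is $F$, so it is $G$-invariant.
It has $[\Gamma_i:M]$ disjoint $\Gamma_i$-translates, all of the same positive
$\nu_G$-measure. As $\nu_G(\Sigma)<\infty$, this index is finite. The elements of
$F$ then have finite conjugacy classes, so $F=\{1\}$ and $k_i=1$.

Consequently $g\Omega_i=\phi_i(g)^{-1}\Omega_i$ defines a homomorphism
$\phi_i\colon G_i\to\Gamma_i$. Put $\phi=\prod_i\phi_i$ and
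$W=\bigcap_i\Omega_i$. The set $W$ meets each $\Gamma$-orbit in $\prod_ik_i=1$
point, so it is a $\Gamma$-fundamental domain. Moreover $\phi(g)gW=W$ for all
$g\in G$. In particular $W$ is a partial embedding of $\ker\phi_i$ into $\{1\}$.
Hence $\ker\phi_i$ is finite by Corollary \ref{cor:hereditary}, and therefore
trivial.

The action $w\mapsto\phi(g)gw$ on $W\cong\Gamma\backslash\Sigma$ is $\alpha$.
Under the identification $\Gamma\times W\ni(\gamma,w)\mapsto\gamma w\in\Sigma$,
the group $G$ acts by $g(\gamma,w)=(\gamma\phi(g)^{-1},\alpha_g(w))$. So $\beta$,
the action on $G\backslash\Sigma$, is the induced action.
\end{proof}

\section{Wreath Products and Amalgamated Free Products}\label{sec:wreath}

Both cases fit into the following setting, as we check in Subsection
\ref{sub:verify}.

\begin{framework}\label{framework}
The class $\T$ consists either of all finite groups or of all amenable groups. A
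group $\Gamma$ with subgroups $\Gamma_1,\dots,\Gamma_n$ satisfies the conditions
below, and so does a group $G$ with subgroups $G_1,\dots,G_m$.
\begin{enumerate}
\item[(a)] $\Gamma$ satisfies $(B)$ relative to $\{\Gamma_1,\dots,\Gamma_n\}$.
\item[(b)] $\Gamma_j\cap\gamma\Gamma_l\gamma^{-1}\in\T$ unless $j=l$ and
$\gamma\in\Gamma_j$.
\item[(c)] Each $\Gamma_j$ is the direct product of a non-amenable group and a
group not in $\T$.
\end{enumerate}
\end{framework}

\subsection{Decomposition of a Coupling}

\begin{proposition}\label{prop:decomposition}
In Framework \ref{framework}, let $\Sigma$ be an ME coupling of $G$ with
$\Gamma$. There are $G_i\times\Gamma_j$-invariant sets $\Omega_{ij}$, each of
them null or an ME coupling of $G_i$ with $\Gamma_j$, such that for all $i$ and
$j$,
\begin{equation}\label{eq:decomposition}
 \Sigma=\bigsqcup_l\bigsqcup_{\gamma\in\Gamma/\Gamma_l}\gamma\Omega_{il}
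       =\bigsqcup_k\bigsqcup_{g\in G/G_k}g\Omega_{kj}.
\end{equation}
\end{proposition}

\begin{proof}
Write $G_i=Z\times H$ with $Z$ non-amenable and $H\notin\T$. Let $\Omega$ and
$\Omega'$ be partial embeddings of $H$ into $\Gamma_j$ and $\Gamma_l$. By Lemma
\ref{lem:intersection}, Corollary \ref{cor:hereditary} and (b),
\begin{equation}\label{eq:disjoint}
 \Omega\cap\gamma\Omega'\text{ is null unless $j=l$ and $\gamma\in\Gamma_j$.}
\end{equation}
Taking $\Omega'=\Omega$ gives $N_{\Gamma_j}(\Omega)\le1$, and hence
$\nu_{\Gamma_j}(\Omega)\le\nu(X)$. Partial embeddings of $H$ into $\Gamma_j$ are
closed under finite unions, so this uniform bound yields a largest one, which we
call $\Omega_{ij}$. If there is none, put $\Omega_{ij}=\emptyset$. The group $Z$
permutes these partial embeddings, so it preserves $\Omega_{ij}$. The complement
of $\bigcup_l\Gamma\Omega_{il}$ is $H\times\Gamma$-invariant, and it is null by
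Theorem \ref{thm:location} and maximality. With \eqref{eq:disjoint}, this proves
the first equality in \eqref{eq:decomposition}.

Exchanging $G$ and $\Gamma$, we get $G_i\times\Gamma_j$-invariant sets $\Xi_{ij}$
with $\nu_{G_i}(\Xi_{ij})<\infty$ which satisfy the second equality. It remains
to show that $\Omega_{ij}=\Xi_{ij}$.

The $\Gamma_j$-invariant sets $\Omega_{ij}\cap g\Xi_{kj}$, indexed by $k$ and
$g\in G/G_k$, partition $\Omega_{ij}$. The group $G_i$ permutes them and
preserves $\nu_{\Gamma_j}$, and $\nu_{\Gamma_j}(\Omega_{ij})<\infty$. So a
non-null piece has a finite $G_i$-orbit, which means that $G_i\cap gG_kg^{-1}$
has finite index in $G_i$. This subgroup is then non-amenable, and (b) forces
$k=i$ and $g\in G_i$. Thus $\Omega_{ij}\subset\Xi_{ij}$. The reverse inclusion
follows by symmetry.
\end{proof}

\subsection{Verification of the Framework}\label{sub:verify}

Condition (a) for both kinds of groups comes from one lemma. Its weights are
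those used by Ozawa for wreath products \cite{Ozawa}, \cite[Section 15.3]{BO}. By
a length function we mean a symmetric subadditive function with values in
$\{0,1,2,\dots\}$, vanishing only at $1$ and having finite balls. Every countable
group has one.

\begin{lemma}\label{lem:weights}
Let $\Gamma$ act on a set $K$ with finitely many orbits and amenable stabilizers.
Let $d_z\colon K\to\{0,1,2,\dots\}$, $z\in\Gamma$, be finitely supported
functions with
\[
 d_{zz'}\le d_z+zd_{z'},\qquad d_{z^{-1}}=z^{-1}d_z.
\]
Suppose that $\{z\mid\supp d_z\subset F\cup zF,\ d_z\le R\}$ is small relative to
$\G$ for all finite $F\subset K$ and all $R$. Then $\Gamma$ satisfies $(B)$
relative to $\G$.
\end{lemma}

\begin{proof}
Fix a length function on $\Gamma$ and a set $K_0$ of orbit representatives. For
$k\in K$ choose a shortest $a_k\in\Gamma$ with $k\in a_kK_0$, and put
$\ell(k)=|a_k|$. The sets $F_R=\{\ell\le R\}$ are finite, and
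$|\ell(sk)-\ell(k)|\le|s|$. Define
\[
 D_z=\supp d_z,\qquad u_z(k)=\min\{\ell(k),\ell(z^{-1}k)\},\qquad
 w_z=d_z+u_z1_{D_z}.
\]

Let $s,t$ range over a finite set $E$. The hypotheses give
$|d_{szt}-sd_z|\le d_s+szd_t$, so $d_{szt}$ and $sd_z$ agree outside
$D_s\cup szD_t$. The size of this set, and the values of $u_{szt}$ and $su_z$ on
it, are bounded independently of $z$. Also $|u_{szt}-su_z|\le|s|+|t|$ everywhere.
Hence there is a constant $C$, depending only on $E$, with
\[
 \|w_{szt}-sw_z\|_1\le C(1+|D_z|).
\]

On $D_z\setminus(F_R\cup zF_R)$ we have $w_z>R$. It follows that
$|D_z|\le2|F_R|+\|w_z\|_1/R$, and that $\{z\mid\|w_z\|_1\le R\}$ is small for
every $R$. Given $\epsilon>0$, take $R>\max\{2C,4C/\epsilon\}$. Outside the small
set $S=\{z\mid\|w_z\|_1\le R(1+2|F_R|)\}$ we have $1+|D_z|\le2\|w_z\|_1/R$. Put
$\eta_z=w_z/\|w_z\|_1$, choosing a point mass if $w_z=0$. Then
\[
 \|\eta_{szt}-s\eta_z\|_1\le4C/R<\epsilon,\qquad s,t\in E,\ z\notin S.
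\]

Finally we pass from $\Prob(K)$ to $\Prob(\Gamma)$. For each $k_0\in K_0$ take a
Reiter sequence $(p_{k_0,r})_r$ on its stabilizer. For $k\in\Gamma k_0$ put
$\theta_r(k)=a_kp_{k_0,r}$. Since $a_{sk}^{-1}sa_k$ fixes $k_0$, we have
$\|\theta_r(sk)-s\theta_r(k)\|\to0$ as $r\to\infty$. The maps
$\mu_r(z)=\sum_k\eta_z(k)\theta_r(k)$ therefore satisfy
\[
 \limsup_{r\to\infty}\|\mu_r(szt)-s\mu_r(z)\|\le\|\eta_{szt}-s\eta_z\|_1.
\]
For a finite $T\subset\Gamma\setminus S$, take $\mu=\mu_r$ with $r$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wreath}]
We check Framework \ref{framework} for $\Gamma=B\wr Q$, with the single subgroup
$Q$ and with $\T$ the finite groups. The case of $A\wr P$ is the same. Condition
(c) is assumed. If $1\neq b\in\bigoplus_QB$, then an element of $Q\cap bQb^{-1}$
commutes with $b$, so it preserves the finite non-empty set $\supp b\subset Q$.
This gives (b).

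For (a), let $\Gamma$ act on $K=Q$ through the quotient $Q$. The stabilizers are
the amenable group $\bigoplus_QB$. Fix a length function on $B$ and put
$d_{bq}(k)=|b(k)|$. If $z=bq$ satisfies $\supp d_z\subset F\cup zF$ and
$d_z\le R$, then $z=b_1qb_2$, where $b_1,b_2$ are supported in $F$ and have
values of length at most $R$. There are only finitely many such $b_1,b_2$, so
Lemma \ref{lem:weights} applies.

Proposition \ref{prop:decomposition}, with $m=n=1$, gives a coupling
$\Omega\subset\Sigma$ of $P$ with $Q$. By \eqref{eq:decomposition}, the natural
maps $Q\backslash\Omega\to(B\wr Q)\backslash\Sigma$ and
$P\backslash\Omega\to(A\wr P)\backslash\Sigma$ are measure preserving bijections.
They are equivariant for $P$ and $Q$ respectively. This proves (1), and (2)
follows by Subsection \ref{sub:SOE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amalgam}]
We check Framework \ref{framework} for $\Gamma$, with $\T$ the amenable groups.
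Condition (c) is assumed. The Bass--Serre tree \cite{Serre} has vertex set
$\Gamma/B\sqcup\bigsqcup_j\Gamma/\Gamma_j$, with $\gamma B$ joined to each
$\gamma\Gamma_j$. Its edge stabilizers are conjugates of $B$. A subgroup fixing
two vertices fixes an edge, which gives (b).

For (a), let $K$ be the set of edges, fix a vertex $o$, and let $d_z$ be the
indicator function of the edges of the geodesic $[o,zo]$. Suppose that all these
edges lie in $F\cup zF$. Let $V$ consist of $o$ and the endpoints of the edges in
$F$. The geodesic starts in $V$ and ends in $zV$, and each of its edges has both
ends in $V$ or both in $zV$. Thus $V\cap zV\neq\emptyset$, which confines $z$ to
finitely many cosets of vertex stabilizers. Lemma \ref{lem:weights} applies.

Take the sets $\Omega_{ij}$ of Proposition \ref{prop:decomposition}. By
\eqref{eq:decomposition}, every row and every column of the matrix
$(\Omega_{ij})$ has a non-null entry. For a $2\times2$ matrix this forces both
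entries of one of the two diagonals to be non-null. This proves (1).

By \eqref{eq:decomposition} again, for fixed $i$ the space
$\Gamma\backslash\Sigma$ is, as a measure preserving $G_i$-space, the disjoint
union of the spaces $\Gamma_j\backslash\Omega_{ij}$. Under the hypothesis of (2),
each row therefore has exactly one non-null entry, and by symmetry so does each
column. Hence $m=n$, and we may put these entries on the diagonal. Then
$\Gamma_i\backslash\Omega_{ii}\cong\Gamma\backslash\Sigma$ and
$G_i\backslash\Omega_{ii}\cong G\backslash\Sigma$, equivariantly and with the
same measures. This proves (2), and (3) follows by Subsection \ref{sub:SOE}.
\end{proof}

\end{document}
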